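\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{\bfseries Higher-Abelian Gauge Theories in the thermodynamic limit: Residual entropy, $L^2$-torsion and the photon gas on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamic limit of extended higher-abelian Maxwell theory is studied on closed backgrounds whose topology grows with their volume $V$. Kelnhofer's exact free energy involves a torsion group, two flux sums and arbitrarily soft modes, and he evaluated its limit on cubic tori. We treat all sequences of bounded geometry whose normalized heat traces converge to a limit without zero modes. In every dimension and degree, the thermodynamics is that of an ideal Bose gas together with a residual entropy, which is independent of the temperature, the coupling and the topological fields. The residual entropy vanishes on asymptotically flat backgrounds of any topology, and its alternating sum over the degrees is the $L^2$-torsion. In three spatial dimensions we determine it completely. For closed hyperbolic manifolds which converge to $\Hy^3$ with injectivity radius bounded below, the free energy of Maxwell theory satisfies
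\[
\frac{\F}{V}\longrightarrow-\frac{\pi^2}{45}T^4-\frac16T^2-\frac{1}{6\pi}T .
\]
No hypothesis on small eigenvalues, regulators or torsion growth is needed. The last term violates the third law of thermodynamics. At $T=1/2\pi$ it supplies the difference between the coefficients $16/45$ and $31/45$ known from the entanglement entropy of a sphere.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Motivation and objective}

Since Weyl's work on cavity radiation it has been known that the free energy density of a photon gas in a large box does not depend on the shape of the box. For a compact gauge group on a closed manifold the corresponding question is more delicate. The thermal ensemble then includes electric, magnetic and torsion fluxes, and their number may grow exponentially with the volume.

At finite volume the problem is solved. Partition functions of compact $p$-form gauge fields, with all zero modes and flux sectors, were computed in \cite{K09,DW13,DMW}. Kelnhofer \cite{K} added two harmonic background forms and derived the exact free energy of the resulting \textit{extended higher-abelian Maxwell theory} on any closed $n$-manifold $X$. He evaluated it in two regimes: at high temperature for fixed $X$, and at large volume for the cubic torus. In both the Stefan-Boltzmann term dominates, and on the torus the topological terms drop out of the free energy density.

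Neither computation extends to a sequence of manifolds with growing topology, such as a tower of coverings. Three non-local quantities then have to be controlled. They are the order of a torsion subgroup of the cohomology, the lattices of harmonic forms with integer periods (whose covolumes are called regulators), and the small eigenvalues of the Laplacian on co-exact forms. Even in bounded geometry, integral classes can be exponentially large \cite{BD17} and eigenvalues exponentially small \cite{Rudd21} in the volume.

The same difficulty is central in the study of torsion growth. Bergeron and Venkatesh \cite{BV} used the Cheeger-M\"uller theorem to deduce exponential growth of torsion from a uniform spectral gap. Such a gap is absent for $1$-forms on $\Hy^3$. For hyperbolic $3$-manifolds the growth rate $1/6\pi$ was derived in \cite{BSV} under assumptions on small eigenvalues and on the complexity of cycles; see also \cite{LS}. Unconditionally, L\^e \cite{Le} proved that $1/6\pi$ is an upper bound for coverings which converge to the universal cover. Exponential growth along a residual tower of normal coverings is listed as open in \cite{Rudd26}. Moreover, normalized analytic torsion need not converge to its $L^2$-value under local convergence \cite{BD15}, and a counterexample to the general determinant approximation conjecture has recently been given \cite{Kam}.

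Our objective is to show that the thermodynamic limit can be found without settling these questions. The partition function adds up the three non-local quantities in one particular way, and this sum is much better behaved than its terms. A phenomenon of a similar kind is known for algebraic actions of sofic groups, whose entropy Hayes \cite{Hayes} computed without approximating determinants. To our knowledge the limit has not been determined before for gauge fields.

\subsection{Outline and summary of results}

Section 2 deals with a single manifold. In section 2.1 we isolate a non-negative quantity $W_p(X)$, the \textit{infrared entropy}, which collects the non-local part of the free energy in degree $p$ up to an explicit error. In section 2.2 the Cheeger-M\"uller theorem is turned into an exact sum rule for the $W_p$. The use of that theorem follows \cite{BV,BSV}. What is new is that the thermal flux sums take the place of the regulators, which makes every term non-negative. Sections 2.3 to 2.5 contain the estimates that replace the assumptions of \cite{BSV}.

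Section 3 is devoted to sequences $X_i$ of bounded geometry with volumes $V_i\to\infty$. We assume that the normalized heat traces converge and that the limit has no zero modes; the precise conditions are given in section 3.1. Let $E_{top}$ be the vacuum energy induced by the topological fields, and suppose that it is $O(V_i)$. In section 3.2 we prove, for all $n\geq2$ and $0\leq p\leq n-1$, that
\begin{equation}
\frac{\F^{(p)}_{X_i}-E_{top}}{V_i}=e_p+\frac1\beta\int\ln(1-e^{-\beta\omega})\,d\varrho_p(\omega)-\frac{\sigma_p(X_i)}{\beta}+o(1).\label{main-intro}
\end{equation}
Here $\varrho_p$ and $e_p$ are the limiting density of states and vacuum energy density. The numbers $\sigma_p(X_i)$ are bounded and asymptotically non-negative. They do not depend on $\beta$, on the coupling or on the topological fields. In section 3.3 we establish the following properties.
\begin{enumerate}
\item On asymptotically flat backgrounds $\sigma_p\to0$ for all $p$. This extends the torus limit of \cite{K} to arbitrary topology.
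\item On all backgrounds considered, $\sigma_0\to0$ and $\sigma_{n-1}\to0$.
\item The sum $\sum_p(-1)^p\sigma_p$ converges to the $L^2$-torsion per unit volume, denoted by $\tau$.
\item For $n=3$ one has $\sigma_1\to-\tau$, so that \eqref{main-intro} converges in every degree. For a tower over an aspherical $3$-manifold with an arbitrary metric, the residual entropy per sheet is the volume of the hyperbolic pieces divided by $6\pi$.
\end{enumerate}

In section 4 we work out the hyperbolic case and obtain the formula stated in the abstract, for arbitrary topological fields. We also show that the limits $T\to0$ and $V\to\infty$ of the entropy density commute exactly when the torsion grows at the conjectured rate. We do not decide whether it does. For $n\geq4$ and $1\leq p\leq n-2$ we prove convergence of $\sigma_p$ only in the asymptotically flat case, but the sum rule gives a positive lower bound for the $2$-form theory on hyperbolic $5$-manifolds.

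Appendix A collects the inequalities for theta functions that are used. Units are such that $c=\hbar=k_B=1$, and a unit of length is fixed throughout. We write $T=1/\beta$ and $\ln_+x=\max(\ln x,0)$.

\section{Higher-abelian gauge theories at finite volume}

\subsection{The free energy and its infrared part}

Let $X$ be a closed, connected and oriented Riemannian manifold of dimension $n\geq2$ and volume $V$, and let $0\leq p\leq n-1$. The harmonic $r$-forms with integer periods form a lattice $L_r$ of rank $b_r$ in the space $\mathcal H^r(X)$ of harmonic forms, which carries the $L^2$-norm. By Poincar\'e duality the Hodge star identifies $L_{n-r}$ isometrically with the dual lattice $L_r^*$. For a Euclidean lattice $L$ we put
\begin{equation}
\vartheta_L(t;a)=\sum_{x\in L}e^{-\pi t\|x-a\|^2},\qquad\vartheta(L)=\vartheta_L(1;0)\geq1 .\label{theta}
\end{equation}
Let $\omega_\alpha=\omega^{(p)}_\alpha>0$ be the square roots of the eigenvalues of the Laplacian $\Delta_p$ on co-exact $p$-forms, counted with multiplicity. We write $\zeta_p(s)=\sum_\alpha\omega_\alpha^{-2s}$ and $D_p=e^{-\zeta_p'(0)}$.

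The theory of degree $p$ has a coupling $q>0$ and topological fields $\gamma\in\mathcal H^{p+1}(X)$ and $\theta\in\mathcal H^{n-p}(X)$. Our starting point is its effective free energy, computed in section 3.2 of \cite{K}:
\begin{equation}
\begin{split}
\F^{(p)}_X={}&E_{osc}+\frac1\beta\sum_\alpha\ln(1-e^{-\beta\omega_\alpha})-\frac1\beta\ln|H^{p+1}_{tor}(X;\Z)|\\
&-\frac1\beta\ln\vartheta_{L_{n-p}}\Big(\frac{2\pi\beta}{q};\theta\Big)-\frac1\beta\ln\vartheta_{L_{p+1}}\Big(\frac{q\beta}{2\pi};\gamma\Big).
\end{split}\label{F}
\end{equation}
With renormalization scale $\mu$, the vacuum energy of the propagating modes is given by the finite part and the residue of $\zeta_p$,
\begin{equation}
E_{osc}=\tfrac12FP_{s=-\frac12}[\zeta_p]+\tfrac12Res_{s=-\frac12}[\zeta_p]\,\ln\big(e^2\mu^2/4\big).\label{Eosc}
\end{equation}
The lowest flux sector has the energy\footnote{We keep the flux sums in their unreduced form. The componentwise reduction of $\theta$ and $\gamma$ used in \cite{K} yields the distances in \eqref{Etop} if the lattice bases are orthogonal, as on the cubic torus, but not in general.}
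\begin{equation}
E_{top}=\frac{2\pi^2}{q}\dist(\theta,L_{n-p})^2+\frac q2\dist(\gamma,L_{p+1})^2 .\label{Etop}
\end{equation}

For $0<\varepsilon\leq1$ we define the infrared entropy by
\begin{equation}
W_p(X;\varepsilon)=\ln|H^{p+1}_{tor}(X;\Z)|+\ln\vartheta(L_{n-p})+\ln\vartheta(L_{p+1})+\sum_\alpha\ln_+\frac{\varepsilon}{\omega_\alpha},\label{W}
\end{equation}
and we abbreviate $W_p(X)=W_p(X;1)$. All four terms are non-negative. What remains of the contribution of a single mode is
\begin{equation}
\varphi_\beta(\omega)=-\ln(1-e^{-\beta\omega})-\ln_+(1/\omega).
\end{equation}
This function extends continuously to $\omega=0$ and decays exponentially.

Put $t_e=2\pi\beta/q$, $t_m=q\beta/2\pi$ and $b=b_p+b_{p+1}$. The product of the two flux sums in \eqref{F} is $\vartheta_\Lambda(1;a)$ for the lattice $\Lambda=\sqrt{t_e}L_{n-p}\oplus\sqrt{t_m}L_{p+1}$ of rank $b$ and the vector $a=(\sqrt{t_e}\theta,\sqrt{t_m}\gamma)$. Since $\pi\dist(a,\Lambda)^2=\beta E_{top}$, we can remove the shift $a$ by \eqref{A-shift} and then the factors $t_e$, $t_m$ by \eqref{A-scale}. This gives, for every $X$ and all values of the parameters,
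\begin{equation}
\F^{(p)}_X=E_{osc}+E_{top}-\frac1\beta\Big(W_p(X)+\sum_\alpha\varphi_\beta(\omega_\alpha)+\mathcal R\Big),\label{split}
\end{equation}
where
\begin{equation}
|\mathcal R|\leq\frac{b_p}{2}|\ln t_e|+\frac{b_{p+1}}{2}|\ln t_m|+\frac b2\Big[1+\ln\Big(1+\frac{2\beta E_{top}}{b}\Big)\Big].\label{error}
\end{equation}
For $b=0$ the remainder vanishes.

\subsection{Duality and a sum rule}

The co-exact spectra in the degrees $p$ and $n-1-p$ coincide, and $H^{p+1}_{tor}\cong H^{n-p}_{tor}$. The two lattices in \eqref{W} are interchanged when $p$ is replaced by $n-1-p$. Hence
\begin{equation}
W_p(X;\varepsilon)=W_{n-1-p}(X;\varepsilon),\label{duality}
\end{equation}
in agreement with the thermal duality of \cite{K}.

A further relation links all degrees. The Cheeger-M\"uller theorem \cite{Cheeger,Muller}, in the form recalled in section 2.4 of \cite{K} and with $\det'\Delta_r=D_rD_{r-1}$, states that
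\begin{equation}
\sum_{r=0}^n(-1)^r\Big(\ln\covol L_r-\ln|H^r_{tor}(X;\Z)|\Big)=\frac12\sum_{p=0}^{n-1}(-1)^p\ln D_p .\label{CM}
\end{equation}
By \eqref{A-RR} we have $\ln\vartheta(L_{n-p})=\ln\covol L_p+\ln\vartheta(L_p)$. The alternating sum of the flux terms therefore telescopes. Using the same identity for $p=n$ to eliminate $\vartheta(L_n)$, we get
\begin{equation}
\sum_{p=0}^{n-1}(-1)^p\ln\big(\vartheta(L_{n-p})\vartheta(L_{p+1})\big)=\sum_{r=0}^n(-1)^r\ln\covol L_r+\big(1-(-1)^n\big)\ln\vartheta(L_0).
\end{equation}
Together with \eqref{CM} this yields the exact sum rule
\begin{equation}
\sum_{p=0}^{n-1}(-1)^pW_p(X)=\sum_{p=0}^{n-1}(-1)^p\Big(\frac12\ln D_p+\sum_\alpha\ln_+\frac1{\omega^{(p)}_\alpha}\Big)+\big(1-(-1)^n\big)\ln\vartheta(L_0).\label{sumrule}
\end{equation}
In each bracket on the right the small eigenvalues cancel. The last term tends to zero for $V\to\infty$, because $\vartheta(L_0)=\sum_{m\in\Z}e^{-\pi Vm^2}$.

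\subsection{The infrared entropy - general case}

Let $\mathcal M(n,\kappa,r_0)$ be the class of manifolds as above whose sectional curvature is at most $\kappa$ in absolute value and whose injectivity radius is at least $r_0$. From now on $X$ belongs to this class. The letters $c$ and $C$ denote positive constants which depend only on $n,\kappa,r_0$ and may change from line to line.

We first recall some standard facts. The heat trace satisfies $Tr\,e^{-t\Delta_r}\leq CVt^{-n/2}$ for $t\leq1$, so that
\begin{equation}
\#\{\text{eigenvalues of }\Delta_r\text{ in }[0,u^2]\}\leq CV(1+u)^n .\label{Weyl}
\end{equation}
Fix a sufficiently small radius $r_1=r_1(n,\kappa,r_0)$ and a maximal $r_1$-separated set $\{x_v\}$. The balls $B_v=B(x_v,r_1)$ are convex and cover $X$. Their nerve $K$ has $N\leq CV$ vertices, and each vertex lies in at most $C$ simplices. In particular the coboundary $\delta$ has $\ell^2$-norm at most $C$. Mapping each simplex to the geodesic simplex on the corresponding centres gives a homotopy equivalence $K\to X$, and these simplices have bounded volume. For a harmonic form $\eta$ let $P\eta$ be the cocycle of its integrals over the simplices. The mean value inequality bounds $|\eta|$ on a small ball by its $L^2$-norm on the doubled ball. Summing over the simplices gives
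\begin{equation}
\|P\eta\|\leq C\|\eta\| .\label{period}
\end{equation}
We now bound the terms of \eqref{W} one by one.

The group $H^{p+1}_{tor}$ is the torsion subgroup of the cokernel of $\delta$ on integral $p$-cochains. Its order divides every non-zero minor of $\delta$ of maximal size. By Hadamard's inequality it is at most $e^{CV}$. This is Gabber's bound.

Next let $\eta\in L_r$ with $r\geq1$. Since $P\eta$ has integer periods, we can write
\begin{equation}
P\eta=z+\delta u,\label{round}
\end{equation}
where $z$ is an integral cocycle and $u$ is a real cochain. Moving the integer part of $u$ into $z$, we may assume that $u$ takes values in $[0,1)$. We fix one such pair for each $\eta$. Then $z$ determines $\eta$, and $\|z\|^2\leq C\|\eta\|^2+CN$ by \eqref{period}. Summation over all integral cochains $z$ gives
\begin{equation}
\vartheta(L_r)\leq e^{CN}\sum_ze^{-c\|z\|^2}\leq e^{CV}.
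\end{equation}

For the last term let $1\leq p\leq n-1$, and let $\lambda_1\leq\ldots\leq\lambda_m$ be the positive eigenvalues of $\delta\delta^*+\delta^*\delta$ on the $p$-cochains of $K$. Mantuano (\cite{Man}, Theorem 3.1) proved that the $k$-th positive eigenvalue of $\Delta_p$ lies between $c\lambda_k$ and $C\lambda_k$ for $1\leq k\leq m$. As in \cite{Luck94}, we use that $\prod_k\lambda_k$ is a positive integer, being up to sign a coefficient of an integral characteristic polynomial. It follows that $\lambda_m\geq1$ and
\begin{equation}
\sum_k\ln_+(1/\lambda_k)\leq\sum_k\ln_+\lambda_k\leq CV .
\end{equation}
Thus the first $m$ positive eigenvalues of $\Delta_p$ contribute at most $CV$ to \eqref{W}. The remaining ones are at least $c$, and by \eqref{Weyl} at most $CV$ of them lie below $1$. The case $p=0$ follows from \eqref{duality}.

In summary, the infrared entropy is at most extensive:
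\begin{equation}
0\leq W_p(X)\leq CV,\qquad X\in\mathcal M(n,\kappa,r_0).\label{extensive}
\end{equation}

\subsection{The infrared entropy - the case $p=0$}

In degree zero a much sharper bound holds. Let $G$ be the $1$-skeleton of $K$, let $d\leq C$ be its maximal valency, and fix a spanning tree of $G$.

We begin with the soft modes. The corresponding estimate for graphs underlies the convergence of tree entropy \cite{Lyons}. For a function $f$ let $f_v$ be its mean over $B_v$. The Poincar\'e inequality on small balls \cite{Buser} gives
\begin{equation}
\sum_v\int_{B_v}|f-f_v|^2+\sum_{vw\in G}|f_v-f_w|^2\leq C\|df\|^2 .\label{Poincare}
\end{equation}
Let $1\leq k\leq N$ be an integer. Choose a root of the tree, and repeatedly cut off a smallest subtree of descendants with at least $k$ vertices. Attach the final remainder, which has fewer than $k$ vertices, to the last piece. This divides the tree into at most $N/k$ connected pieces, each with at most $(d+1)k$ vertices.

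Suppose that the $f_v$ sum to zero on every piece. Then $|f_v|$ is at most the sum of the absolute differences along the edges of its piece. The Cauchy-Schwarz inequality and \eqref{Poincare} imply $\|f\|^2\leq Ck^2\|df\|^2$. By the min-max principle, $\Delta_0$ has at most $N/k$ eigenvalues below $1/Ck^2$, the zero mode included. The choice $k=N$ shows that $\omega^{(0)}_\alpha\geq c/N$. For $c/N\leq u\leq c$ we take $k$ of order $1/u$, and for larger $u$ we use \eqref{Weyl}. This gives
\begin{equation}
\#\{\alpha\,|\,\omega^{(0)}_\alpha\leq u\}\leq CVu\quad(u\leq1),\qquad\sum_\alpha\ln_+\frac{\varepsilon}{\omega^{(0)}_\alpha}\leq CV\varepsilon .\label{soft}
\end{equation}
The second inequality follows from the first by integration against $du/u$ over $(0,\varepsilon)$.

We turn to the winding sectors and assume $b_1\geq1$. Add to the tree $b_1$ edges whose fundamental cycles form a basis of $H_1(X;\R)$, and then remove leaves until none is left. The resulting graph has first Betti number $b_1$. It therefore consists of $m$ paths $\pi_j$ which meet only at their end points, where $b_1\leq m\leq3b_1$. Let $l_j$ be the number of edges of $\pi_j$, so that $\sum_jl_j\leq CV$.

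For $\eta\in L_1$ put $y_j=P\eta(\pi_j)$ and $z_j=z(\pi_j)$, with $z$ as in \eqref{round}. The integers $z_j$ determine the periods of $\eta$ on a basis of $H_1(X;\R)$, and hence $\eta$ itself. Since $\delta u$ telescopes along a path, we have $|z_j-y_j|<1$. The Cauchy-Schwarz inequality gives $\sum_jy_j^2/l_j\leq\|P\eta\|^2$, and therefore
\begin{equation}
\sum_j\frac{z_j^2}{l_j}\leq C\|\eta\|^2+2m .
\end{equation}
With the inequality of arithmetic and geometric means we conclude that
\begin{equation}
\vartheta(L_1)\leq e^{Cm}\prod_{j=1}^m\sum_{z\in\Z}e^{-cz^2/l_j}\leq\prod_{j=1}^m(Cl_j)^{1/2}\leq\Big(\frac{CV}{m}\Big)^{m/2}.\label{winding}
\end{equation}

Finally, $H^1(X;\Z)$ has no torsion, and $\vartheta(L_n)=\sum_{k\in\Z}e^{-\pi k^2/V}\leq1+\sqrt V$. Collecting the terms, we arrive at
\begin{equation}
W_0(X;\varepsilon)\leq CV\varepsilon+Cb_1\ln\Big(2+\frac V{b_1}\Big)+\ln(1+\sqrt V),\label{W0}
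\end{equation}
where the middle term is absent if $b_1=0$.

\subsection{The vacuum energy of the fluxes}

For $n=3$ and $p=1$, both distances in \eqref{Etop} refer to the lattice $L_{n-1}$. To bound them we identify $\mathcal H^{n-1}(X)$ with the dual of $\mathcal H^1(X)$, that is with $H_1(X;\R)$. Then $L_{n-1}$ consists of the classes of integral cycles.

Let $G'\subset G$ be a subgraph with $|G'|$ edges whose cycles span $H_1(X;\R)$, and represent a given class $\theta$ by a real cycle $x$ on $G'$. We apply the usual rounding of flows. No vertex meets exactly one edge with non-integral coefficient. So if there are such edges, they contain a circuit. We add an increasing multiple of this circuit until the first of its coefficients becomes an integer. Iteration produces an integral cycle $z$ on $G'$ with $|x_e-z_e|\leq1$ on every edge. By \eqref{period} we have $|P\eta(x-z)|\leq C|G'|^{1/2}\|\eta\|$ for all $\eta\in\mathcal H^1(X)$. Hence $\dist(\theta,L_{n-1})^2\leq C|G'|$.

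One may always take $G'=G$. A smaller graph is obtained from an integer $R\geq1$ and a maximal set $Y_R$ of vertices that is $R$-separated in the metric of $G$. Any closed edge path can be cut into arcs of length at most $R$, whose end points can be joined to $Y_R$ by paths of length at most $R$. Consequently the edge paths of length at most $3R$ with end points in $Y_R$ connect $Y_R$, and their closed concatenations generate $H_1(X;\Z)$. Among them we select $|Y_R|-1$ paths which form a tree on $Y_R$, and $b_1$ further paths whose fundamental cycles span $H_1(X;\R)$. Taking their union as $G'$, we obtain
\begin{equation}
\dist(\theta,L_{n-1})^2\leq C\min\big\{V,\ R(|Y_R|+b_1)\big\}\qquad\text{for all }\theta\in\mathcal H^{n-1}(X).\label{cover}
\end{equation}

\section{The thermodynamic limit}

\subsection{The backgrounds and their spectra}

We call a sequence $X_i$ with volumes $V_i\to\infty$ \textit{admissible} if it has the following two properties.
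\begin{enumerate}
\item[(A)] All $X_i$ belong to one class $\mathcal M(n,\kappa,r_0)$, and each covariant derivative of the curvature is bounded uniformly in $i$.
\item[(B)] The limit $k_r(t)=\lim_iV_i^{-1}Tr\,e^{-t\Delta_r}$ exists for all $r$ and all $t>0$.
\end{enumerate}
A degree $r$ is called \textit{acyclic} if $k_r(t)\to0$ for $t\to\infty$. This says that the $r$-th $L^2$-Betti number of the limit vanishes. It implies $b_r(X_i)=o(V_i)$, but it does not require a spectral gap. By \eqref{soft} the degrees $0$ and $n$ are always acyclic.

Under (A), the heat kernel on the diagonal is uniformly bounded and depends continuously on the pointed manifold (cf.\ \cite{CGT,ABB}). Hence (B) holds whenever the geometry seen from a uniformly random point converges in law, which is known as Benjamini-Schramm convergence. Examples are towers of finite normal coverings of a fixed manifold whose groups have trivial intersection.

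Assume that the degree $p$ is acyclic. Let $m_{r,i}$ be the counting measure of the spectrum of $\sqrt{\Delta_r}$ on $X_i$, divided by $V_i$. By (B) and the continuity theorem for Laplace transforms, $m_{r,i}$ converges vaguely on $[0,\infty)$. On $(0,\infty)$ the normalized counting measure of the $\omega^{(p)}_\alpha$ equals $\sum_{r\leq p}(-1)^{p-r}m_{r,i}$, so it converges to a measure $\varrho_p$. It is dominated by $m_{p,i}$, whose limit has no atom at $0$. Thus no mass accumulates at $0$, while the tails are controlled by \eqref{Weyl}. It follows that
\begin{equation}
\frac1{V_i}\sum_\alpha f(\omega_\alpha)\longrightarrow\int f\,d\varrho_p\label{weak}
\end{equation}
for every continuous function $f$ on $[0,\infty)$ with exponential decay. We apply this to the truncations of $\ln_+(1/\omega)$. By \eqref{extensive} and monotone convergence,
\begin{equation}
\int\ln_+(1/\omega)\,d\varrho_p\leq C .\label{detclass}
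\end{equation}
We do not claim that \eqref{weak} holds for $\ln_+(1/\omega)$ itself, or for $\ln(1-e^{-\beta\omega})$.

Next we consider the regularized quantities. Put $K_i(t)=V_i^{-1}\sum_\alpha e^{-t\omega_\alpha^2}$ and split the Mellin transform at $t=1$:
\begin{equation}
\begin{gathered}
\frac{\zeta_p(s)}{V_i}=\frac1{\Gamma(s)}\Big(M_i(s)+\frac1{V_i}\sum_\alpha g_s(\omega_\alpha)\Big),\\
M_i(s)=\int_0^1t^{s-1}K_i(t)\,dt,\qquad g_s(\omega)=\int_1^\infty t^{s-1}e^{-t\omega^2}dt .
\end{gathered}\label{Mellin}
\end{equation}
The function $K_i$ is an alternating sum of normalized heat traces and Betti numbers. By (A) it has an expansion
\[
K_i(t)=\sum_{k=0}^{n+1}c_{k,i}\,t^{(k-n)/2}+O(t),\qquad0<t\leq1,
\]
whose coefficients and remainder are bounded uniformly in $i$. By \eqref{weak}, $K_i$ converges pointwise. Every limit point of the coefficients provides an asymptotic expansion of the limit function, so the coefficients converge. Dominated convergence now shows that $M_i$ tends to a meromorphic function $M$ on $\Re s>-1$, together with all Laurent coefficients.

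The function $g_{-1/2}$ is continuous at $0$, so \eqref{weak} applies to it. Hence the limit
\begin{equation}
e_p=\lim_iE_{osc}/V_i\label{ep}
\end{equation}
exists. It is obtained by inserting $\Gamma(s)^{-1}\big(M(s)+\int g_{-1/2}\,d\varrho_p\big)$ into \eqref{Eosc}. Likewise $g_0(\omega)-2\ln_+(1/\omega)$ is continuous at $0$, and therefore
\begin{equation}
\frac1{V_i}\Big(\frac12\ln D_p+\sum_\alpha\ln_+\frac1{\omega_\alpha}\Big)\longrightarrow\frac{\ell_p}2+\int\ln_+\frac1\omega\,d\varrho_p .\label{detlimit}
\end{equation}
Here
\begin{equation}
\ell_p=-(M/\Gamma)'(0)-\int g_0\,d\varrho_p
\end{equation}
is the logarithmic $L^2$-determinant per unit volume. It is finite by \eqref{detclass}.

\subsection{The free energy - general case}

Let the degrees $p$ and $p+1$ be acyclic. We subtract from the infrared entropy the part that is predicted by the limiting density of states, and define
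\begin{equation}
\sigma_p(X_i)=\frac{W_p(X_i)}{V_i}-\int\ln_+\frac1\omega\,d\varrho_p .\label{sigma}
\end{equation}
This sequence is bounded by \eqref{extensive} and \eqref{detclass}. The function $\ln_+(1/\omega)-\ln_+(\varepsilon/\omega)$ is continuous and has compact support in $[0,\infty)$. So for every fixed $\varepsilon$ we get from \eqref{weak}
\begin{equation}
\sigma_p(X_i)=\frac{W_p(X_i;\varepsilon)}{V_i}-\int\ln_+\frac\varepsilon\omega\,d\varrho_p+o(1).\label{sigma-eps}
\end{equation}
The integral is non-negative and tends to zero with $\varepsilon$. Since $W_p(X_i;\varepsilon)\geq0$, this gives
\begin{equation}
0\leq\liminf_i\sigma_p(X_i)\leq\limsup_i\sigma_p(X_i)\leq\inf_{\varepsilon}\,\limsup_i\frac{W_p(X_i;\varepsilon)}{V_i}.\label{sandwich}
\end{equation}

Now fix $\beta$ and $q$, and let the topological fields depend on $i$ in any way such that $E_{top}=O(V_i)$. Because $b=o(V_i)$ and $x\ln(1+1/x)\to0$ for $x\to0$, the remainder \eqref{error} is $o(V_i)$. We divide \eqref{split} by $V_i$, apply \eqref{weak} to $\varphi_\beta$, and insert \eqref{ep} and \eqref{sigma}. This proves our general result.

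\medskip
\noindent\textit{Let $X_i$ be an admissible sequence for which the degrees $p$ and $p+1$ are acyclic, and let $E_{top}=O(V_i)$. Then for all $\beta,q>0$}
\begin{equation}
\frac{\F^{(p)}_{X_i}-E_{top}}{V_i}=e_p+\frac1\beta\int\ln(1-e^{-\beta\omega})\,d\varrho_p-\frac{\sigma_p(X_i)}\beta+o(1).\label{main}
\end{equation}
\medskip

The other thermodynamic functions follow by convexity. By \eqref{F}, the functions $-\beta(\F^{(p)}_{X_i}-E_{top})/V_i-\sigma_p(X_i)$ are convex in $\beta$. They converge pointwise to a differentiable function, so their derivatives converge as well. For the internal energy $\mathcal U=\partial_\beta(\beta\F)$ and the entropy $\mathcal S=\beta(\mathcal U-\F)$ we find
\begin{align}
\frac{\mathcal U-E_{top}}{V_i}&=e_p+\int\frac{\omega}{e^{\beta\omega}-1}\,d\varrho_p+o(1),\\
\frac{\mathcal S}{V_i}&=\int\Big[\frac{\beta\omega}{e^{\beta\omega}-1}-\ln(1-e^{-\beta\omega})\Big]d\varrho_p+\sigma_p(X_i)+o(1).\label{entropy}
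\end{align}
Thus the thermal energy density always converges to that of the ideal Bose gas. The integral in \eqref{entropy} decreases to zero for $\beta\to\infty$, which identifies $\sigma_p$ as the residual entropy density.

\subsection{The residual entropy}

\subsubsection{Asymptotically flat backgrounds}

Suppose that the injectivity radius of $X_i$ tends to infinity, and that the curvature and each of its covariant derivatives tend to zero uniformly. Such a sequence is admissible with $k_r(t)=\binom nr(4\pi t)^{-n/2}$, so all degrees are acyclic. The limit of $K_i(t)$ is $\binom{n-1}{p}(4\pi t)^{-n/2}$. A pure power $t^{-a}$ with $a>0$ contributes $1/(s-a)$ and $-1/(s-a)$ to the two parts of the Mellin transform \eqref{Mellin}. Hence $e_p=0$.

Fix $\varepsilon$ and multiply the metric by $\varepsilon^2$. For large $i$ the rescaled manifold belongs to $\mathcal M(n,1,1)$. Its volume is $\varepsilon^nV_i$, its frequencies are $\omega_\alpha/\varepsilon$, and the squared norms of $r$-forms acquire the factor $\varepsilon^{n-2r}$. We apply \eqref{extensive} to it and undo the rescaling of the lattices by \eqref{A-scale}:
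\begin{equation}
W_p(X_i;\varepsilon)\leq C\varepsilon^nV_i+\frac n2(b_p+b_{p+1})\ln\frac1\varepsilon .
\end{equation}
Here $C$ depends only on $n$. By \eqref{sandwich} we get $\sigma_p(X_i)\to0$, and \eqref{main} becomes
\begin{equation}
\frac{\F^{(p)}_{X_i}-E_{top}}{V_i}\longrightarrow-\binom{n-1}{p}\pi^{-\frac{n+1}2}\,\Gamma\Big(\frac{n+1}2\Big)\,\zeta_R(n+1)\,T^{n+1},
\end{equation}
with the Riemann zeta function $\zeta_R$. On cubic tori $E_{top}=o(V)$, and we recover the limit in section 3.3 of \cite{K}. The present derivation makes no assumption on the topology or the shape of $X_i$.

\subsubsection{The extreme degrees}

Let $X_i$ be any admissible sequence for which the degree $1$ is acyclic. Then $b_1=o(V_i)$, and \eqref{W0} gives $\limsup_iW_0(X_i;\varepsilon)/V_i\leq C\varepsilon$. From \eqref{sandwich} and \eqref{duality} we obtain
\begin{equation}
\sigma_0(X_i)=\sigma_{n-1}(X_i)\longrightarrow0 .\label{sigma0}
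\end{equation}
Thus the compact scalar field and its dual carry no residual entropy.

\subsubsection{The sum over all degrees}

Let all degrees be acyclic. We divide \eqref{sumrule} by $V_i$ and use \eqref{detlimit}. The integrals of $\ln_+(1/\omega)$ cancel against those in \eqref{sigma}, and we are left with
\begin{equation}
\sum_{p=0}^{n-1}(-1)^p\sigma_p(X_i)\longrightarrow\tau:=\frac12\sum_{p=0}^{n-1}(-1)^p\ell_p .\label{tau}
\end{equation}
The number $\tau$ is the analytic $L^2$-torsion per unit volume, in the normalization of \cite{Luck}. It depends only on the functions $k_r$. If $\tau\neq0$, the residual entropy cannot vanish in all degrees.

\subsubsection{Three spatial dimensions}

For $n=3$ the Hodge star gives $k_2=k_1$, so acyclicity in degree $1$ implies acyclicity in all degrees. By \eqref{sigma0} only the term $p=1$ survives in \eqref{tau}, and hence $\sigma_1(X_i)\to-\tau$. Moreover, \eqref{cover} shows that the condition $E_{top}=O(V_i)$ holds automatically. We have proved the following statement.

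\medskip
\noindent\textit{Let $X_i$ be an admissible sequence of $3$-manifolds for which the degree $1$ is acyclic. Then for all $T,q>0$ and arbitrary topological fields}
\begin{equation}
\lim_{i\to\infty}\frac{\F^{(1)}_{X_i}-E_{top}}{V_i}=e_1+T\int\ln(1-e^{-\omega/T})\,d\varrho_1+\tau\,T .\label{three}
\end{equation}
\textit{In particular the limit exists, and it depends only on the limiting heat traces.}
\medskip

As an application, let $X_0$ be a closed oriented aspherical $3$-manifold with an arbitrary metric. Let $X_i\to X_0$ be a tower of finite normal coverings whose groups have trivial intersection. Then $k_r$ is the $L^2$-heat trace of the universal cover per unit volume, and all $L^2$-Betti numbers vanish \cite{LL}. The analytic $L^2$-torsion $\tau\,vol(X_0)$ agrees with the topological one \cite{BFKM}. By \cite{LSch} and geometrization, the latter equals $-v_{hyp}(X_0)/6\pi$, where $v_{hyp}$ is the total volume of the hyperbolic pieces of $X_0$ in their metrics of curvature $-1$. Therefore
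\begin{equation}
\lim_{T\to0}\ \lim_{i\to\infty}\ \frac{\mathcal S}{\deg(X_i\to X_0)}=\frac{v_{hyp}(X_0)}{6\pi}.
\end{equation}
The residual entropy per sheet is thus a topological invariant of $X_0$. It vanishes precisely for graph manifolds.

\section{An example - hyperbolic manifolds}

\subsection{The photon gas}

Let $X_i$ be closed oriented $3$-manifolds of curvature $-1$ whose injectivity radii are bounded below. Assume that for every $R$ the points with injectivity radius less than $R$ occupy a volume $o(V_i)$. The $X_i$ need not be arithmetic, nor need they cover a common manifold. Such a sequence is admissible, and its limiting heat traces are those of $\Hy^3$ \cite{ABB}. The Plancherel measures \cite{CH} give
\begin{equation}
\int e^{-t\omega^2}d\varrho_0=\frac{e^{-t}}{(4\pi t)^{3/2}},\qquad d\varrho_1=\frac{1+\omega^2}{\pi^2}\,d\omega,\qquad\int e^{-t\omega^2}d\varrho_1=\frac{2+4t}{(4\pi t)^{3/2}},
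\end{equation}
and all degrees are acyclic. The last expression is a sum of negative powers of $t$, so $e_1=\ell_1=0$ as in section 3.3.1. In degree zero we find
\begin{equation}
\ell_0=\ell_2=-\frac{d}{ds}\Big|_{s=0}\frac{\Gamma(s-\frac32)}{(4\pi)^{3/2}\Gamma(s)}=-\frac{\Gamma(-\frac32)}{(4\pi)^{3/2}}=-\frac1{6\pi}.
\end{equation}
This reproduces the known value $\tau=-1/6\pi$.

It remains to estimate $E_{top}$. The open balls of radius $R/2$ in $G$ around the points of $Y_R$ are disjoint. The distance in $G$ is at most $C(1+\dist_X)$, and hyperbolic balls grow exponentially. So for fixed large $R$, all but $o(V_i)$ vertices are centres of such balls with at least $e^{cR}$ vertices. Hence $|Y_R|\leq Ce^{-cR}V_i+o(V_i)$. We insert this into \eqref{cover} and let first $i$ and then $R$ tend to infinity. This shows that $E_{top}=o(V_i)$, uniformly in $\theta$ and $\gamma$.

Finally we evaluate the integral in \eqref{three}, using
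\[
\int_0^\infty\omega^k\ln(1-e^{-\omega/T})\,d\omega=-k!\,\zeta_R(k+2)\,T^{k+1}.
\]
\textit{For every temperature, every coupling and arbitrary topological fields, Maxwell theory on the $X_i$ satisfies}
\begin{equation}
\begin{split}
\frac{\F}{V_i}&\longrightarrow-\frac{\pi^2}{45}T^4-\frac16T^2-\frac1{6\pi}T,\\
\frac{\mathcal U}{V_i}&\longrightarrow\frac{\pi^2}{15}T^4+\frac16T^2,\\
\frac{\mathcal S}{V_i}&\longrightarrow\frac{4\pi^2}{45}T^3+\frac13T+\frac1{6\pi}.
\end{split}\label{hyperbolic}
\end{equation}
At high temperature the Stefan-Boltzmann term dominates, as it does for fixed $X$ \cite{K}. In contrast to the torus, however, the non-local terms leave an extensive contribution. It is the leading one at low temperature, and it is missed by a sum over the modes of $\Hy^3$.

The lower bound on the injectivity radius cannot be dropped. There are closed hyperbolic manifolds which converge to $\Hy^3$ in the above sense and for which $\ln|H^2_{tor}|/V$ tends to infinity \cite{BGS}. Every energy level is $|H^2_{tor}|$-fold degenerate by \eqref{F}, so their entropy density diverges at all temperatures.

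\subsection{The order of limits and the growth of torsion}

Recall that $H^2_{tor}(X;\Z)$ is isomorphic to the torsion subgroup $H_1(X;\Z)_{tor}$. For the sequences of section 4.1, equation \eqref{sigma-eps} reads
\begin{equation}
\frac1{V_i}\Big(\ln|H_1(X_i;\Z)_{tor}|+2\ln\vartheta(L_2)+\sum_\alpha\ln_+\frac\varepsilon{\omega_\alpha}\Big)\longrightarrow\frac1{6\pi}+\frac1{\pi^2}\Big(\varepsilon+\frac{\varepsilon^3}9\Big).\label{balance}
\end{equation}
All three terms on the left are non-negative. Letting $\varepsilon\to0$, we see that the upper bound $1/6\pi$ for the growth of torsion, proved for coverings in \cite{Le}, holds for all these sequences. Any deficit in torsion is made up exactly by light flux sectors and soft photons.

At fixed volume the entropy tends for $T\to0$ to the logarithm of the ground state degeneracy. This degeneracy is $|H_1(X_i;\Z)_{tor}|$ times the number of flux sectors of lowest energy. By appendix A that number lies between $1$ and $2^{2b_1}=e^{o(V_i)}$. Comparison with \eqref{hyperbolic} gives
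\begin{equation}
\lim_{i\to\infty}\lim_{T\to0}\frac{\mathcal S}{V_i}=\lim_{T\to0}\lim_{i\to\infty}\frac{\mathcal S}{V_i}\quad\Longleftrightarrow\quad\frac{\ln|H_1(X_i;\Z)_{tor}|}{V_i}\longrightarrow\frac1{6\pi}.
\end{equation}
For congruence towers, the statement on the right is the conjecture of Bergeron and Venkatesh \cite{BV}.

\subsection{Comparison with edge modes}

A conformal map relates the entanglement entropy of a sphere to the thermal entropy on $\Hy^3$ at $T=1/2\pi$ \cite{CHM}. The regularized volume of $\Hy^3$ contains the logarithm of the cutoff with coefficient $-2\pi$. For the Maxwell field the propagating modes give the coefficient $-16/45$ \cite{Dowker}, whereas the trace anomaly predicts $-31/45$. The difference has been attributed to edge modes \cite{DW15,Huang}. From \eqref{hyperbolic} we obtain
\begin{equation}
-2\pi\lim_{i\to\infty}\frac{\mathcal S}{V_i}\Big|_{T=1/2\pi}=-2\pi\Big(\frac{8}{45\pi}+\frac1{6\pi}\Big)=-\frac{16}{45}-\frac13=-\frac{31}{45}.
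\end{equation}
The residual entropy on closed manifolds thus has exactly the value of the edge term, although no boundary is present. This is an identity between coefficients. We do not derive the entanglement entropy from it.

\subsection{Five spatial dimensions}

On $\Hy^{2m+1}$ all degrees are acyclic and $(-1)^m\tau>0$. For $m=2$ one has $\tau=31/(45\pi^2)$ \cite{HS,Luck}. Let $X_i$ be hyperbolic $5$-manifolds satisfying the conditions of section 4.1. By \eqref{duality}, \eqref{sigma0} and \eqref{tau}, the difference $\sigma_2-2\sigma_1$ converges to $\tau$. Since $\sigma_1$ is asymptotically non-negative, we get
\begin{equation}
\liminf_{i\to\infty}\sigma_2(X_i)\geq\frac{31}{45\pi^2}.
\end{equation}
Hence the $2$-form theory on these backgrounds has an extensive residual entropy as well.

\appendix
\section{Appendix: Theta functions of lattices}

The following facts are standard; see \cite{Ban} for inequalities of this type and \cite{GS} for the interpretation of \eqref{A-RR} as a Riemann-Roch formula. Let $L$ be a lattice of rank $b$ in a Euclidean space of dimension $b$. Poisson summation gives
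\begin{equation}
\vartheta_L(t;a)=\frac{t^{-b/2}}{\covol L}\sum_{y\in L^*}e^{-\pi\|y\|^2/t}\cos2\pi\langle y,a\rangle .\label{A-Poisson}
\end{equation}
In particular $\vartheta_L(t;a)\leq\vartheta_L(t;0)$, and
\begin{equation}
\vartheta(L^*)=\covol(L)\,\vartheta(L).\label{A-RR}
\end{equation}
The function $\vartheta_L(t;0)$ is non-increasing in $t$ by \eqref{theta}, while $t^{b/2}\vartheta_L(t;0)$ is non-decreasing by \eqref{A-Poisson}. Therefore
\begin{equation}
|\ln\vartheta_L(t;0)-\ln\vartheta(L)|\leq\frac b2|\ln t| .\label{A-scale}
\end{equation}

Now put $E=\pi\dist(a,L)^2$. After a translation by a lattice vector we may assume $\pi\|a\|^2=E$. Pairing $x$ with $-x$ gives
\[
\vartheta_L(1;a)=e^{-E}\sum_{x\in L}e^{-\pi\|x\|^2}\cosh2\pi\langle x,a\rangle\geq e^{-E}\vartheta(L).
\]
For $0<t\leq1$ and $x\in L$ we also have $\pi\|x-a\|^2\geq(1-t)E+\pi t\|x-a\|^2$, so that
\[
\vartheta_L(1;a)\leq e^{-(1-t)E}\vartheta_L(t;a)\leq e^{-(1-t)E}\,t^{-b/2}\vartheta(L).
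\]
The choice $t=(1+2E/b)^{-1}$ leads to
\begin{equation}
0\leq\ln\vartheta_L(1;a)+E-\ln\vartheta(L)\leq\frac b2\Big[1+\ln\Big(1+\frac{2E}b\Big)\Big].\label{A-shift}
\end{equation}

Finally, at most $2^b$ points of $L$ are closest to $a$. If two of them were congruent modulo $2L$, their midpoint would be a lattice point that is strictly closer.

\begin{thebibliography}{99}
\bibitem{ABB} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, On the growth of $L^2$-invariants for sequences of lattices in Lie groups, Ann. of Math. 185 (2017) 711.
\bibitem{BGS} U. Bader, T. Gelander and R. Sauer, Homology and homotopy complexity in negative curvature, arXiv:1612.04871.
\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, Math. Ann. 296 (1993) 625.
\bibitem{BSV} N. Bergeron, M. H. \c{S}eng\"un and A. Venkatesh, Torsion homology growth and cycle complexity of arithmetic manifolds, Duke Math. J. 165 (2016) 1629.
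\bibitem{BV} N. Bergeron and A. Venkatesh, The asymptotic growth of torsion homology for arithmetic groups, J. Inst. Math. Jussieu 12 (2013) 391.
\bibitem{BD15} J. F. Brock and N. M. Dunfield, Injectivity radii of hyperbolic integer homology 3-spheres, Geom. Topol. 19 (2015) 497.
\bibitem{BD17} J. F. Brock and N. M. Dunfield, Norms on the cohomology of hyperbolic 3-manifolds, Invent. Math. 210 (2017) 531.
\bibitem{BFKM} D. Burghelea, L. Friedlander, T. Kappeler and P. McDonald, Analytic and Reidemeister torsion for representations in finite type Hilbert modules, Geom. Funct. Anal. 6 (1996) 751.
\bibitem{Buser} P. Buser, A note on the isoperimetric constant, Ann. Sci. \'Ecole Norm. Sup. 15 (1982) 213.
\bibitem{CH} R. Camporesi and A. Higuchi, The Plancherel measure for $p$-forms in real hyperbolic spaces, J. Geom. Phys. 15 (1994) 57.
\bibitem{CHM} H. Casini, M. Huerta and R. C. Myers, Towards a derivation of holographic entanglement entropy, JHEP 05 (2011) 036.
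\bibitem{Cheeger} J. Cheeger, Analytic torsion and the heat equation, Ann. of Math. 109 (1979) 259.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Diff. Geom. 17 (1982) 15.
\bibitem{DMW} W. Donnelly, B. Michel and A. C. Wall, Electromagnetic duality and entanglement anomalies, Phys. Rev. D 96 (2017) 045008.
\bibitem{DW13} W. Donnelly and A. C. Wall, Unitarity of Maxwell theory on curved spacetimes in the covariant formalism, Phys. Rev. D 87 (2013) 125033.
\bibitem{DW15} W. Donnelly and A. C. Wall, Entanglement entropy of electromagnetic edge modes, arXiv:1412.1895.
\bibitem{Dowker} J. S. Dowker, Entanglement entropy for even spheres, arXiv:1009.3854.
\bibitem{GS} G. van der Geer and R. Schoof, Effectivity of Arakelov divisors and the theta divisor of a number field, Selecta Math. 6 (2000) 377.
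\bibitem{Hayes} B. Hayes, Fuglede-Kadison determinants and sofic entropy, Geom. Funct. Anal. 26 (2016) 520.
\bibitem{HS} E. Hess and T. Schick, $L^2$-torsion of hyperbolic manifolds, Manuscripta Math. 97 (1998) 329.
\bibitem{Huang} K.-W. Huang, Central charge and entangled gauge fields, arXiv:1412.2730.
\bibitem{Kam} H. Kammeyer, A counterexample to the determinant approximation conjecture, arXiv:2609.15567.
\bibitem{K09} G. Kelnhofer, Functional integration and gauge ambiguities in generalized abelian gauge theories, J. Geom. Phys. 59 (2009) 1017.
\bibitem{K} G. Kelnhofer, Aspects of higher-abelian gauge theories at zero and finite temperature: Topological Casimir effect, duality and Polyakov loops, arXiv:1808.04194.
\bibitem{Le} T. T. Q. L\^e, Growth of homology torsion in finite coverings and hyperbolic volume, arXiv:1412.7758.
\bibitem{LS} M. Lipnowski and M. Stern, Geometry of the smallest 1-form Laplacian eigenvalue on hyperbolic manifolds, arXiv:1611.03574.
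\bibitem{LL} J. Lott and W. L\"uck, $L^2$-topological invariants of 3-manifolds, Invent. Math. 120 (1995) 15.
\bibitem{Luck94} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994) 455.
\bibitem{Luck} W. L\"uck, $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory, Springer, 2002.
\bibitem{LSch} W. L\"uck and T. Schick, $L^2$-torsion of hyperbolic manifolds of finite volume, Geom. Funct. Anal. 9 (1999) 518.
\bibitem{Lyons} R. Lyons, Asymptotic enumeration of spanning trees, Combin. Probab. Comput. 14 (2005) 491.
\bibitem{Man} T. Mantuano, Discretization of Riemannian manifolds applied to the Hodge Laplacian, Amer. J. Math. 130 (2008) 1477, arXiv:math/0609599.
\bibitem{Muller} W. M\"uller, Analytic torsion and $R$-torsion of Riemannian manifolds, Adv. Math. 28 (1978) 233.
\bibitem{Rudd21} C. G. Rudd, Stable isoperimetric ratios and the Hodge Laplacian of hyperbolic manifolds, arXiv:2101.00301.
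\bibitem{Rudd26} C. G. Rudd, Filling 1-cycles, 2-cycle complexity, and torsion growth, arXiv:2607.13736.
\end{thebibliography}

\end{document}
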